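\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{On directed $2$-factors with $k$ cycles and\\ second Hamilton cycles in hamiltonian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta>0$, and let $D$ be a hamiltonian digraph of sufficiently large order $n$.
We prove that minimum out-degree $\sqrt{k}\,n^{1/2+\eta}$ forces $D$ to have a directed $2$-factor with exactly $k$ cycles, each of length at least $3$, and that minimum out-degree $n^{1/2+\eta}$ forces a second Hamilton cycle.
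The exponent $1/2$ is best possible, for every fixed $k\ge2$ in the first statement and also in the second, even if the in-degrees are required to be large as well.
This determines the exponent in the digraph versions of a problem of Faudree, Gould, Jacobson, Lesniak and Saito (2005) and of a theorem of Bondy and Jackson (1998).
\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs, but they may have cycles of length $2$.
Walks, paths and cycles in digraphs are always directed, and undefined terms follow \cite{BG}.
We write $\delta^+(D)$ for the minimum out-degree of a digraph $D$, and $\delta^0(D)$ for the minimum of all its in-degrees and out-degrees.
A \emph{directed $2$-factor} is a family of disjoint cycles covering all the vertices.

The classical degree conditions for a Hamilton cycle also give $2$-factors with a prescribed number of cycles.
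Brandt, Chen, Faudree, Gould and Lesniak \cite{BCFGL} proved this for Ore's condition in graphs, and Chiba and Yamashita proved it for Woodall's condition in digraphs.

\begin{Thm}[Chiba, Yamashita \cite{CY}]\label{Thm:CY}
A digraph of order $n\ge 12k+3$ has a directed $2$-factor with exactly $k$ cycles, all of length at least $3$, provided that $d^+(u)+d^-(v)\ge n$ whenever $u\ne v$ and $uv$ is not an arc.
\end{Thm}

The examples showing that such conditions are sharp are not hamiltonian.
Faudree, Gould, Jacobson, Lesniak and Saito \cite{FGJLS} therefore raised the problem of finding the minimum degree that forces a \emph{hamiltonian} graph to have a $2$-factor with exactly $k$ cycles.
After linear bounds in \cite{FGJLS,Sar,DFM}, Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS} showed that $o(n)$ is enough.
The best published bound known to us is the following.

\begin{Thm}[Espuny D\'iaz, Gir\~ao, Granet, Kronenberg \cite{EGGK}]\label{Thm:EGGK}
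For every $\alpha\in(0,1]$ there is $\eps>0$ such that the following holds for large $n$ and all $k\le n^{1-\alpha}$.
If a graph of order $n$ and minimum degree at least $n^{1-\eps}$ has a $2$-factor with at most $k$ cycles, then it has one with exactly $k$ cycles.
\end{Thm}

The proof of Theorem~\ref{Thm:EGGK} depends on finding a second Hamilton cycle in a hamiltonian graph.
In undirected graphs this can be done by the parity method of Thomason \cite{Thomason} and Thomassen \cite{Thomassen}, and a very small degree suffices.

\begin{Thm}[Bondy, Jackson \cite{BJ}]\label{Thm:BJ}
A graph of order $n$ with exactly one Hamilton cycle has minimum degree $O(\log n)$.
\end{Thm}

That method reverses subpaths, so it does not apply to digraphs, and we know of no earlier sublinear bound for the digraph version of either problem.
We show that in both cases the threshold is $n^{1/2+o(1)}$.

\begin{thm}\label{thm:factor}
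For every $\eta>0$ there is $n_0$ such that the following holds for all $n\ge n_0$ and $k\ge1$.
Let $D$ be a digraph of order $n$ with $\delta^+(D)\ge\sqrt{k}\,n^{1/2+\eta}$.
If $D$ is hamiltonian, or more generally has a directed $2$-factor with at most $k$ cycles, all of length at least $3$, then $D$ has a directed $2$-factor with exactly $k$ cycles, all of length at least $3$.
\end{thm}

\begin{thm}\label{thm:second}
For every $\eta>0$ there is $n_0$ such that every hamiltonian digraph $D$ of order $n\ge n_0$ with $\delta^+(D)\ge n^{1/2+\eta}$ has at least two Hamilton cycles.
\end{thm}

Replacing each edge of a graph by two opposite arcs, we see that Theorem~\ref{thm:factor} implies Theorem~\ref{Thm:EGGK}, with any $\eps<\alpha/2$.
For digraphs, the exponent $1/2$ cannot be lowered in either theorem.
In particular, the direct analogue of Theorem~\ref{Thm:BJ} is false.

\begin{prop}\label{prop:sharp}
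For $k\ge1$ and $n\ge8(k+2)$, there is a digraph $D$ of order $n$ with a Hamilton cycle $H$ such that $\delta^0(D)\ge\lfloor\sqrt{n/(2k+4)}\rfloor$ and every directed $2$-factor other than $H$ has more than $k$ cycles.
\end{prop}

Section~\ref{sec:aux} translates the problems into the language of alternating cycles and proves Proposition~\ref{prop:sharp}.
Theorem~\ref{thm:second} is proved in Sections~\ref{sec:steps}--\ref{sec:parity}, and Theorem~\ref{thm:factor} is deduced from it in Section~\ref{sec:factor}.

\section{Directed 2-factors and alternating cycles}\label{sec:aux}

Let $H$ be a Hamilton cycle of $D$, and let $\gamma(v)$ be the successor of $v$ on $H$.
Define a digraph $D_H$ on $V(D)$ by letting $yx$ be an arc when $x\neq y$ and $y\gamma(x)$ is an arc of $D$.
Its in-degrees and out-degrees are those of $D$ decreased by one, up to relabelling.

\begin{rem}\label{rem:aux}
Split every vertex of $D$ into a tail and a head, so that $H$ becomes a perfect matching of a bipartite graph.
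Contracting this matching gives $D_H$, and alternating cycles become directed cycles.
(This correspondence is standard; see \cite[Remark 2]{CY}, and \cite{BJPS} for an undirected version.)
Consequently, the successor maps of the directed $2$-factors of $D$ are exactly the permutations $\gamma\sigma\colon y\mapsto\gamma(\sigma(y))$, where $\sigma$ is a product of disjoint cycles of $D_H$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $K=k+2$, $m=\lfloor\sqrt{n/(2K)}\rfloor$ and $p=K(m-1)$.
Divide a cycle $H$ of length $n$ into consecutive intervals $I_1,\dots,I_p,I'_1,\dots,I'_p$, each with at least $m+1$ vertices.
Let $z_i$ be the last vertex of $I_i$ and $z'_i$ the first vertex of $I'_i$.
We define $D$ by giving $D_H$ the following arcs:
\begin{itemize}
\item $z_iu$ and $uz_j$, for $u\in I_i\setminus\{z_i\}$ and $j\equiv i+1\pmod K$;
\item $uz'_i$ and $z'_ju$, for $u\in I'_i\setminus\{z'_i\}$ and $j\equiv i-1\pmod K$;
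\item all arcs from $\bigcup I'_i$ to $\bigcup I_i$.
\end{itemize}
We omit every arc $yx$ with $\gamma(x)=y$, as it would give a loop of $D$.
Since $K\ge3$, no arc $uz_j$ or $z'_ju$ of the first two items that joins different intervals is omitted.
Hence $\delta^0(D_H)\ge m-1$ and $\delta^0(D)\ge m$.

Let $\sigma$ be a non-empty product of disjoint cycles of $D_H$.
Each of these cycles lies in $\bigcup I_i$ or in $\bigcup I'_i$, and meets at least $K$ intervals.
If $\sigma$ moves a vertex of $I_i$, then it moves exactly two, namely $z_i$ and $u=\sigma(z_i)$.
The part of $H$ from $\gamma(u)$ to $z_i$ then forms a cycle of $\gamma\sigma$.
Likewise, if $\sigma(u)=z'_i$, then the part from $\gamma(z'_i)$ to $u$ forms a cycle.
Thus $\gamma\sigma$ has at least $K$ cycles.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:steps}

Let $V$ be a set of $n$ vertices, and let $\F=\F_2(\varphi_v:v\in V)$ be the field of rational functions over $\F_2$ with one indeterminate for each vertex.
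A \emph{palette} is a partition of $V$ into colour classes $V_1,\dots,V_J$, together with positive integers $r_1,\dots,r_J$.
An $\F$-valued function $f$ on vertex sequences of a given length is \emph{balanced at position $i$} if, for every colour $c$ and every choice of the other coordinates,
\[
\sum_{x\in V_c}\varphi_x^{\,j}\,f(\dots,x_{i-1},x,x_{i+1},\dots)=0\qquad(0\le j<r_c).
\]
Borrowing a word from design theory, we call a non-zero function $\tau\colon V^g\to\F$ a \emph{trade} of a digraph $\Gamma$ on $V$ if it is balanced at every position and its support has the following properties:
\begin{itemize}
\item every member $(x_0,\dots,x_{g-1})$ gives a closed walk $x_0\cdots x_{g-1}x_0$ of $\Gamma$;
\item all members have the same sequence of colours, in which each colour $c$ occurs at most $r_c/3$ times.
\end{itemize}

We first find a trade and then use it.

\begin{thm}\label{thm:trade}
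For every $\eta>0$ and all large $n$, every digraph $\Gamma$ of order $n$ with $\delta^+(\Gamma)\ge n^{1/2+\eta}-1$ has a trade with respect to some palette.
\end{thm}

\begin{thm}\label{thm:parity}
Let $\Gamma$ be a digraph with a trade, and let $\gamma$ be a cyclic permutation of $V(\Gamma)$.
Then $\Gamma$ has two disjoint cycles whose product $\sigma$ makes $\gamma\sigma$ a cyclic permutation.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $H$ be a Hamilton cycle of $D$, with successor map $\gamma$.
By Theorem~\ref{thm:trade}, $D_H$ has a trade.
Take $\sigma$ from Theorem~\ref{thm:parity}.
By Remark~\ref{rem:aux}, $\gamma\sigma$ defines a Hamilton cycle of $D$, and it differs from $H$ because $\sigma$ is not the identity.
\end{proof}

Theorem~\ref{thm:trade} is a dimension count, in the spirit of the Golod--Shafarevich inequality \cite{GS}.
If all out-degrees are $d$, then $d^2$ walks of length two start at each vertex.
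They have at most $n$ different ends, and balancing their middle vertex costs only a few linear conditions for each end.
This is why the threshold is near $\sqrt n$.

\section{Proof of Theorem~\ref{thm:trade}}\label{sec:trade}

The following lemma says that a random walk which concentrates on a small set produces many closed walks.
For a function $\rho$ and a set $S$ we write $\rho(S)=\sum_{z\in S}\rho(z)$.

\begin{lem}\label{lem:loops}
Let $q\ge1000$ and $s>0$.
Let $P$ be a non-negative matrix indexed by a finite set $B$, with row sums at most $1-1/q$ and entries at most $1/s$.
Fix $x\in B$, and put
\[
\rho(z)=\sum_{i\ge1}P^i(x,z),\qquad S=\{z\in B:\rho(z)\ge10^5/s\}.
\]
If $\rho(S)\ge q/8$, then
\[
\sum P(z_0,z_1)P(z_1,z_2)\cdots P(z_{i-1},z_0)\ge1,
\]
where the sum is over all $i\ge3$ and all $(z_0,\dots,z_{i-1})$ having $z_0\in S$ and at least three terms in $S$.
\end{lem}

\begin{proof}
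Put $m=q/10^5$ and $\omega=\rho(S)$.
Since $\rho(B)\le q-1$, we have $|S|\le ms$ and $\rho(z)\le q/s$.
Give each walk the product of the entries of $P$ along it as its weight.
For $z,v\in S$, let $T(z,v)$ be the total weight of the walks of positive length from $z$ to $v$ with no internal vertex in $S$.
The sum in the lemma is $\sum_{j\ge3}\tr T^j$.

Let $t(z)$ be the total weight of the walks, of length at least $0$, that start at $z$ and have no later vertex in $S$.
The row sums of $T$ are at most $1$, and $T(z,v)\le t(z)/s$.
Splitting walks from $x$ at their last visit to $S$ gives $\sum_{z\in S}\rho(z)t(z)\le q$, so $\sum_{z\in S}t(z)\le ms$.
With $\|\cdot\|$ denoting the Frobenius norm, it follows that $\tr T^2\le\|T\|^2\le m$.

Let $\pi$ be the row vector $\rho|_S/\omega$.
We have $\rho|_S=\nu+\rho|_ST$, where the vector $\nu\ge0$ records first visits to $S$ and has sum at most $1$.
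Hence $\pi T\le\pi$, and the column vector $\kappa=\mathbf1-T\mathbf1$ satisfies $\pi\kappa\le1/\omega$.
The matrix $\widetilde T=T+\kappa\pi$ is stochastic, and $\pi\widetilde T\le(1+1/\omega)\pi$.
The entries of $\pi$ are at most $8/s$, so $\|\kappa\pi\|^2\le8|S|/s\le8m$ and $\|\widetilde T\|^2\le18m$.
Moreover,
\begin{equation}\label{eq:restart}
\tr\widetilde T^j-\tr T^j=\sum_{i=0}^{j-1}\pi\widetilde T^{j-1-i}T^i\kappa\le\frac{j}{\omega}\Big(1+\frac1\omega\Big)^j.
\end{equation}

For complex $\zeta$ with $|\zeta|<1$ we have $\operatorname{Re}\frac{\zeta^2}{1-\zeta}\ge-6|\zeta|^2$.
This is clear if $|\zeta|\le1/2$.
Otherwise it follows from $\frac{\zeta^2}{1-\zeta}=\frac1{1-\zeta}-1-\zeta$, whose real part is at least $-3/2$.
Put $u=1-16/\omega$.
The matrix $\widetilde T$ has eigenvalue $1$, all its eigenvalues lie in the closed unit disc, and the sum of their squared moduli is at most $\|\widetilde T\|^2$.
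Therefore
\[
\sum_{j\ge2}u^j\tr\widetilde T^j\ge\frac{u^2}{1-u}-108m\ge\frac{\omega}{16}-2-108m.
\]
Since $u(1+1/\omega)\le1-15/\omega$, replacing $\widetilde T$ by $T$ loses at most $\omega/225$, by \eqref{eq:restart}.
Thus
\[
\sum_{j\ge3}\tr T^j\ge\frac{\omega}{18}-2-109m\ge\frac q{144}-2-\frac{109q}{10^5}\ge1.\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:trade}.
Fix an integer $J>1/\eta$, and put
\begin{gather*}
h=2\cdot7^{J+1},\qquad L=Jh,\qquad q=\lceil n^{1/L}\rceil,\qquad d=q^{L/2+h},\\
\eps_b=q^{-2\cdot7^b},\qquad\theta_b=\eps_b^3,\qquad r_b=q^{L+3-bh}.
\end{gather*}
Implicit constants in this section depend only on $\eta$.
Since $d=O(n^{1/2+1/J})$, we may delete arcs and assume that every out-degree of $\Gamma$ equals $d$.
Suppose that $\Gamma$ has no trade.

\medskip
\noindent\textbf{The palette.}
Let $M(y,e)$ be the set of vertices $x$ such that $yxe$ is a walk, and put $m_b(y,e)=\min\{|M(y,e)|,r_b\}$.
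The \emph{class} $a(y)$ of $y$ is the largest $b\in\{1,\dots,J\}$ with $\sum_em_{b-1}(y,e)>\eps_bd^2$.
The value $b=1$ always qualifies, as $r_0\ge n$.
We have
\begin{equation}\label{eq:class}
\sum_em_c(y,e)\le\eps_{c+1}d^2\qquad\text{whenever }a(y)\le c\le J.
\end{equation}
For $c<J$ this is the maximality of $a(y)$, and for $c=J$ it follows from $nr_J\le q^{L+3}\le\eps_{J+1}d^2$.

For each $y$, with $b=a(y)$, choose a set $\mathcal P_y$ of walks $yxe$ containing exactly $m_{b-1}(y,e)$ walks for each $e$.
Let $P_y(x)=\{e:yxe\in\mathcal P_y\}$.
Since $|\mathcal P_y|>\eps_bd^2$, at least $\eps_bd/2$ vertices $x$ have $|P_y(x)|\ge\eps_bd/2$.
Choose a set $X_y$ of at least $\eps_bd/4$ of them such that either all have class greater than $b$, or all have class at most $b$.

The sets $X_y$ and $P_y(x)$ $(x\in X_y)$ have size at least $\sqrt n/4$.
By Chernoff's inequality, some map $\chi_0\colon V\to\{1,\dots,J\}$ takes each value on at least a $1/(2J)$ fraction of each of these sets.
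Our palette gives $v$ the colour $\max\{\chi_0(v),a(v)\}$, and uses the integers $r_1,\dots,r_J$.
The \emph{cost} of an arc $yx$ is $q^{ha(y)}+q^{h\chi_0(x)}$, and the cost of a walk is the sum over its arcs.
Thus
\begin{equation}\label{eq:cost}
\text{a closed walk of cost }O(q^{L+2})\text{ has at most }r_c/3\text{ terms of colour }c.
\end{equation}

\medskip
\noindent\textbf{Systems.}
A \emph{system} consists of a finite set of \emph{types} $t$, each with a length $\ell_t\ge1$ and a weight $w_t>0$, and of vector spaces $F_t(x,z)$ for $x,z\in V$.
The elements of $F_t(x,z)$ are functions on the walks of length $\ell_t$ from $x$ to $z$, extended by zero to other sequences, which are balanced at all internal positions.
Put
\[
Q(x,z)=\sum_tw_t\dim F_t(x,z).
\]

We also measure what remains when an end vertex of colour $c$ is forgotten.
Let $F^-_{t,c}(x,y)$ be the span of the functions $\mathbf u\mapsto f(\mathbf u,z)$, defined on the walks $\mathbf u$ of length $\ell_t-1$ from $x$ to $y$, over all $z\in V_c$ and $f\in F_t(x,z)$.
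Let $F^+_{t,c}(e,z)$ be the span of the functions $\mathbf u\mapsto f(x,\mathbf u)$, defined on the walks $\mathbf u$ of length $\ell_t-1$ from $e$ to $z$, over all $x\in V_c$ and $f\in F_t(x,z)$.
Put
\[
U_c(x,y)=\sum_tw_t\dim F^-_{t,c}(x,y),\qquad W_c(e,z)=\sum_tw_t\dim F^+_{t,c}(e,z).
\]

For $0\le j\le L+1$, a system is \emph{at stage $j$} if each vertex $x$ has an integer \emph{level} $\lambda(x)$ with $j\le\lambda(x)\le\max\{j,L\}$ and the following hold.
\begin{itemize}
\item[(S1)] $1-1/q\le\sum_zQ(x,z)\le1$ for all $x$, and all weights are $O(q^{-2})$.
\item[(S2)] $Q(x,z)=O(q^{-\lambda(x)})$ whenever $\lambda(z)\le\lambda(x)$.
\item[(S3)] The functions in $F_t(x,z)$ are supported on walks of cost $O(q^{\lambda(x)})$.
\item[(S4)] For every colour $c$, the row sums of $U_c$ and $W_c$ are $O(1/(\theta_cd))$, and $U_c(x,y)=0$ unless $a(y)\le c$.
\end{itemize}
The constants may grow from one stage to the next, but the number of stages depends only on $\eta$.
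There is no system at stage $L+1$, since (S2) would give $\sum_zQ(x,z)=O(nq^{-L-1})=O(1/q)$, contrary to (S1).
Hence Claims~\ref{cl:base} and~\ref{cl:step} below give the desired contradiction.

\begin{claim}\label{cl:base}
There is a system at stage $0$.
\end{claim}

\begin{proof}
We use types $(b,1)$ and $(b,2)$ for $1\le b\le J$, where $(b,i)$ has length $i$ and weight $1/(\theta_bd^i)$.
Fix $y$, put $b=a(y)$ and $\lambda(y)=bh$, and let all spaces starting at $y$ be zero except as follows.

Suppose that the vertices of $X_y$ have class greater than $b$.
Choose $\theta_bd$ of them with $\chi_0(x)=b$, and for each let $F_{(b,1)}(y,x)$ be the one-dimensional space of functions on the arc $yx$.
Here (S2) holds because $\lambda(x)>\lambda(y)$.

Otherwise, consider the walks $yxe\in\mathcal P_y$ with $x\in X_y$ and $\chi_0(x)=\chi_0(e)=b$.
There are at least $\eps_b^2d^2/(32J^2)\ge2\theta_bd^2$ of them, and their middle vertices have colour $b$.
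For each $e$, balancing the middle position imposes at most $m_b(y,e)$ independent conditions on the functions supported on these walks.
By \eqref{eq:class}, this makes at most $\eps_{b+1}d^2\le\theta_bd^2$ conditions in all.
So we can choose spaces $F_{(b,2)}(y,e)$ of balanced functions on these walks, of total dimension $\theta_bd^2$.
Then (S2) follows from
\[
Q(y,e)\le\frac{r_{b-1}}{\theta_bd^2}=\frac{q^{3-h}}{\theta_b}\,q^{-bh}\le q^{-bh}.
\]

In both cases (S1) holds, and the walks have cost at most $4q^{bh}$.
If such a walk has an end of colour $c$, then $c\ge b$, so $\theta_c\le\theta_b$.
Its last vertex but one has class at most $b$.
Finally, at most $d^{i-1}$ walks of length $i-1$ start at a given vertex, so each type contributes at most $1/(\theta_cd)$ to a row sum of $U_c$ or $W_c$.
This proves (S4).
\end{proof}

Consider a system satisfying (S4).
By concatenating walks, we regard $\bigoplus_zF_t(x,z)\otimes F_{t'}(z,v)$ as a space of functions on walks from $x$ to $v$.
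They are balanced at every internal position except possibly that of $z$.
Let $E_{t,t'}(x,v)$ be the codimension of the subspace of functions balanced there too, and put $E(x,v)=\sum_{t,t'}w_tw_{t'}E_{t,t'}(x,v)$.

\begin{claim}\label{cl:junction}
The row sums of $E$ are at most $q^{-10}$.
\end{claim}

\begin{proof}
Fix the vertices $y$ and $e$ immediately before and after $z$, and fix a colour $c$.
For each $z\in M(y,e)\cap V_c$, the corresponding slice $f_z$ of a function $f$ lies in $F^-_{t,c}(x,y)\otimes F^+_{t',c}(e,v)$.
The conditions are $\sum_z\varphi_z^jf_z=0$ for $j<r_c$.
By the Vandermonde determinant, those with $j<m_c(y,e)$ imply the others.
Hence
\[
E(x,v)\le\sum_{c,y,e}U_c(x,y)\,m_c(y,e)\,W_c(e,v).
\]
By (S4) and \eqref{eq:class}, each row sum is $O(\sum_c\eps_{c+1}/\theta_c^2)=O(\sum_c\eps_c)=O(q^{-14})$.
\end{proof}

We shall use longer concatenations in the same way.
For types $t_1,\dots,t_i$ and a set $\mathcal Z$ of vertex sequences, the \emph{chain space} is
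\[
\bigoplus_{(z_0,\dots,z_i)\in\mathcal Z}F_{t_1}(z_0,z_1)\otimes\cdots\otimes F_{t_i}(z_{i-1},z_i).
\]
Multiply its dimension by $w_{t_1}\cdots w_{t_i}$ and sum over the types.
The resulting \emph{weighted dimension} is $\sum_{\mathcal Z}Q(z_0,z_1)\cdots Q(z_{i-1},z_i)$.
The conditions for balance at a junction $z_p$ act on the two adjacent factors only.
They therefore lower the weighted dimension by at most the sum obtained by replacing $Q(z_{p-1},z_p)Q(z_p,z_{p+1})$ with $E(z_{p-1},z_{p+1})$, taken over the sequences that arise from $\mathcal Z$ by deleting $z_p$.
The same holds for closed chains, in which $z_i=z_0$ is also a junction, provided $i\ge3$.

\begin{claim}\label{cl:step}
If $j\le L$ and there is a system at stage $j$, then there is one at stage $j+1$.
\end{claim}

\begin{proof}
Let $B=\{x:\lambda(x)=j\}$.
By (S2), there is $s=\Omega(q^j)$ such that $Q\le1/s$ on $B\times B$.
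Put $\beta=1-1/q$ and $P=\beta Q|_{B\times B}$.
For $x\in B$, define $\rho_x$ and $S_x$ as in Lemma~\ref{lem:loops}.

We first show that
\begin{equation}\label{eq:spread}
\rho_x(S_x)<q/8\qquad\text{for all }x\in B.
\end{equation}
Suppose that this fails for $x$, and apply Lemma~\ref{lem:loops}.
The terms with $i>q^2$ contribute at most $n\sum_{i>q^2}\beta^i=o(1)$.
So for some $i$ with $3\le i\le q^2$, the closed chains with $i$ junctions, all in $B$ and at least three in $S_x$, have weighted dimension at least $1/(2q^2)$.

Consider the loss from balancing at $z_p$, with indices modulo $i$.
Every sequence has an index $p'\notin\{p,p+1\}$ with $z_{p'}\in S_x$.
Fix $p'$ and $z_{p'}$, bound the factor $Q(z_{p'-1},z_{p'})$ by $1/s$, and sum the remaining product using (S1) and Claim~\ref{cl:junction}.
This gives at most $q^{-10}/s$.
As $|S_x|\le qs$, the total loss over all $p$, $p'$ and $z_{p'}$ is at most $i^2q^{-9}\le q^{-5}<1/(2q^2)$.

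Hence, for some sequence of types, there is a non-zero function on closed walks that is balanced at every position.
By (S3), its support has cost $O(q^{j+2})$.
Restricting it to one sequence of colours on which it does not vanish preserves balance.
By \eqref{eq:cost} we obtain a trade, a contradiction.
This proves \eqref{eq:spread}.

We now build the new system.
Vertices outside $B$ keep their spaces and levels.
For $x\in B$ we discard the old spaces and use balanced subspaces of chain spaces with $z_0=x$, of the following two kinds.
\begin{itemize}
\item[(I)] Types $(t_1,\dots,t_i)$ with $1\le i\le5q$ and weight $(10/q)\beta^iw_{t_1}\cdots w_{t_i}$, where $z_1,\dots,z_i\in B$.
\item[(II)] Types $(t_1,\dots,t_{i+2})$ with $0\le i\le5q$ and weight $4L\beta^iw_{t_1}\cdots w_{t_{i+2}}$, where $z_1,\dots,z_i\in B$ and $z_{i+1}\notin B$.
\end{itemize}
By Claim~\ref{cl:junction}, balancing all junctions lowers the total weighted dimension at $x$ by $O(q^2\cdot q^{-10})=o(1)$.

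For $v\notin B$ put $\xi(v)=\sum_{i\ge0}\sum_{z\in B}P^i(x,z)Q(z,v)$, and let $|\xi|\le1$ be the sum of these numbers.
For $z\in B$, (S1) gives $\sum_{v\in B}P(z,v)+\sum_{v\notin B}Q(z,v)\ge1-2/q$.
Multiplying by $\sum_{i\ge0}P^i(x,z)$ and summing over $z$, we get
\[
|\xi|+\frac{2(1+\rho_x(B))}{q}\ge1.
\]
Thus $\rho_x(B)\ge q/4$ or $|\xi|\ge1/3$.

Suppose that $\rho_x(B)\ge q/4$.
Set the new level of $x$ to $j+1$, and use only the chains of kind (I) that end outside $S_x$.
The terms with $i>5q$ contribute at most $qe^{-5}$ to $\rho_x(B)$.
By \eqref{eq:spread}, the weighted dimension after balancing is at least $10(1/8-e^{-5})-o(1)>1$.
Each end vertex receives at most $(10/q)\cdot10^5/s=O(q^{-j-1})$, and the cost is $O(q^{j+1})$.

Suppose instead that $|\xi|\ge1/3$.
The terms with $i>5q$ contribute at most $e^{-5}$ to $|\xi|$.
So there is a level $l$ with $j<l\le L$ whose vertices receive at least $0.32/L$ from the other terms.
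Set the new level of $x$ to $l$, and use only the chains of kind (II) with $\lambda(z_{i+1})=l$.
The weighted dimension after balancing is at least $1.28-o(1)>1$.
By (S2) for the last factor, each end vertex of old level at most $l$ receives $O(q^{-l})$.
The cost is $O(q\cdot q^j+q^l)=O(q^l)$.

The new weights are $O(q^{-2})$, so by removing one dimension at a time we can arrange (S1).
Levels do not decrease, so the estimates above give (S2) and (S3).

For (S4), we may enlarge the new spaces to the full chain spaces in (I) and (II), whose restrictions on $z_1,z_2,\dots$ do not depend on $x$.
The space $F^-$ of a new type is contained in the chain space in which the last factor is replaced by its space $F^-$.
The same holds for $F^+$ and the first factor.
From any fixed vertex, the product of the other factors, summed over all lengths, is $O(q)$ for kind (I), and this is cancelled by the coefficient $10/q$.
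For kind (II) it is at most $1$, because a walk leaves $B$ for the first time only once.
Hence the bounds on the row sums of $U_c$ and $W_c$ grow by a constant factor only.
The condition $a(y)\le c$ is inherited from the last factor.
\end{proof}

This completes the proof of Theorem~\ref{thm:trade}.\qed

\section{Proof of Theorem~\ref{thm:parity}}\label{sec:parity}

We use the following criterion.
Two disjoint pairs \emph{cross} if their elements alternate in the given cyclic order.

\begin{Thm}[Cohn, Lempel \cite{CL}]\label{Thm:CL}
Let $\gamma$ be a cyclic permutation of a finite set, and let $s_1,\dots,s_m$ be disjoint transpositions.
Let $N$ be the matrix over $\F_2$ with zero diagonal in which $N_{ij}=1$ exactly when $s_i$ and $s_j$ cross.
Then $\gamma s_1\cdots s_m$ is cyclic if and only if $N$ is non-singular.
\end{Thm}

Label the vertices $1,\dots,n$ so that $\gamma(v)\equiv v+1\pmod n$, and write $\varphi(v)$ for $\varphi_v$.
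Let $\tau_0$ be a trade.
Below, $X=(x_0,\dots,x_{g-1})$ and $X'=(x'_0,\dots,x'_{g-1})$ range over all sequences with the colour sequence of $\tau_0$.
We write $i\sim j$ if positions $i$ and $j$ have the same colour, and $g_c$ for the number of positions of colour $c$.
Thus $r_c\ge3g_c$.

If $\tau_0(X)\ne0$ and position $i$ has colour $c$, then more than $r_c$ choices of $x_i$ keep $\tau_0$ non-zero, by the Vandermonde determinant.
Changing the coordinates one at a time, we find $X^*$ in the support whose terms are distinct.
Put
\[
\Delta(X)=\prod_{i<j,\ i\sim j}\big(\varphi(x_i)+\varphi(x_j)\big),\qquad
\tau(X)=\tau_0(X)\,\Delta(X)\prod_{i\ne j,\ i\sim j}\big(\varphi(x_i)+\varphi(x^*_j)\big).
\]
The support of $\tau$ consists of cycles of $\Gamma$.
It contains $X^*$, and no other member has the same vertex set as $X^*$.

Call a function of $(X,X')$ \emph{negligible} if it is a sum of terms of the following form: for some coordinate $u$, of colour $c$ say, the term is a polynomial in $\varphi(u)$ of degree at most $g_c$, with coefficients depending only on the other coordinates.
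The ratio $\tau/\tau_0$ has degree at most $2g_c-2$ in such a variable, and $\tau_0$ is balanced.
Hence
\begin{equation}\label{eq:negl}
\sum_{X,X'}\tau(X)\tau(X')K(X,X')=0\qquad\text{for every negligible }K.
\end{equation}

Let $[\,\cdot\,]\in\F_2$ denote the indicator of a statement.
Put $\bar x_i=x_0+i/g$ and $\bar x'_i=x'_0+i/g$ for $1\le i<g$.
Let $\mu$ range over the perfect matchings of the $2g-2$ symbols $x_i,x'_i$ $(1\le i<g)$.
We write each pair of $\mu$ as $(u,v)$ with the symbol of smaller index first, and with $x_i$ before $x'_i$.
Define
\[
\Phi(X,X')=\sum_\mu\prod_{(u,v)\in\mu}\big([u<v]+[u<\bar v]+[\bar u<v]+[\bar u<\bar v]\big).
\]

\begin{claim}\label{cl:pf}
Suppose that $X$ and $X'$ are disjoint cycles with product $\sigma$.
Then $\Phi(X,X')=1$ if and only if $\gamma\sigma$ is cyclic.
\end{claim}

\begin{proof}
In the cyclic order, replace $x_0$ by $\bar x_1,\dots,\bar x_{g-1}$, and similarly for $x'_0$.
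Multiply the new cyclic permutation by the disjoint transpositions $(\bar x_i\ x_i)$ and $(\bar x'_i\ x'_i)$.
The product sends $\bar x_i$ to the successor of $x_i$, sends $x_i$ to $\bar x_{i+1}$ for $i<g-1$, and sends $x_{g-1}$ to the successor of $\bar x_{g-1}$.
Identify $\bar x_1$ with $x_0$ and skip $\bar x_2,\dots,\bar x_{g-1}$, and do the same for $X'$.
The result is $\gamma\sigma$, so the two permutations have equally many cycles.

The factor belonging to $(u,v)$ in $\Phi$ is $1$ exactly when $\{u,\bar u\}$ and $\{v,\bar v\}$ cross.
Thus $\Phi$ is the Pfaffian of the matrix in Theorem~\ref{Thm:CL}, which over $\F_2$ equals its determinant.
\end{proof}

Put
\[
R(X,X')=\prod_{i\sim j}\big(\varphi(x_i)+\varphi(x'_j)\big),
\]
where the product includes the pairs with $i=j$, and let $R_0$ be the same product without those pairs.
If $\tau(X)\tau(X')R(X,X')\ne0$, then $X$ and $X'$ are disjoint cycles of $\Gamma$.
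By Claim~\ref{cl:pf}, the theorem follows from the next claim.

\begin{claim}\label{cl:nonzero}
$\displaystyle\Sigma:=\sum_{X,X'}\tau(X)\tau(X')\,R(X,X')\,[x_0<x'_0]\,\Phi(X,X')\ne0$.
\end{claim}

\begin{proof}
Expand the products in $\Phi$.
The barred symbols depend only on $x_0$ and $x'_0$.
If a term uses a summand other than $[u<v]$ for some pair $(u,v)$, then it is independent of $u$ or of $v$.
Its product with $R\,[x_0<x'_0]$ is then negligible.
By \eqref{eq:negl}, we may replace $\Phi$ by $\sum_\mu\prod_{(u,v)\in\mu}[u<v]$.

Fix $\mu$.
Let $I(\mu)$ consist of $0$ and all $i$ with $(x_i,x'_i)\in\mu$, and let $\mu^\circ$ be the set of the other pairs of $\mu$.
For $i\in I(\mu)$, use the identity
\[
[x_i<x'_i]\big(\varphi(x_i)+\varphi(x'_i)\big)=\varphi(\min\{x_i,x'_i\})+\varphi(x'_i).
\]
A term that uses the second summand on the right depends on $x_i$ only through $R_0$, so it is negligible.
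Therefore $\Sigma=\sum_{X,X'}\tau(X)\tau(X')K(X,X')$, where
\[
K=R_0\sum_\mu\ \prod_{i\in I(\mu)}\varphi(\min\{x_i,x'_i\})\prod_{i\notin I(\mu)}\big(\varphi(x_i)+\varphi(x'_i)\big)\prod_{(u,v)\in\mu^\circ}[u<v].
\]

Exchanging $X$ and $X'$ permutes the matchings and leaves $K$ unchanged.
In characteristic $2$ the terms with $X\neq X'$ therefore cancel in pairs.
When $X=X'$, only the matching with $\mu^\circ=\emptyset$ contributes, and $R_0=\Delta(X)^2$.
Hence
\[
\Sigma=\sum_X\big(\tau(X)\Delta(X)\big)^2\prod_i\varphi(x_i).
\]
Distinct square-free monomials are linearly independent over the subfield $\F_2(\varphi_v^2:v\in V)$, which contains all squares.
The monomial $\prod_i\varphi(x^*_i)$ arises only from $X^*$, and its coefficient is non-zero.
So $\Sigma\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:parity}.\qed

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

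Two arcs $yx$ and $y'x'$ of a directed $2$-factor form a \emph{switch} if $yx'$ and $y'x$ are also arcs of the digraph.
Performing the switch, that is, replacing the first two arcs by the last two, changes the number of cycles by exactly one.
We follow the plan of \cite{EGGK}: use a theorem on second Hamilton cycles to force many switches into one Hamilton cycle, and then perform some of them.
We force the arcs by a random process, which lets us work with degrees close to $\sqrt n$.

Call an arc \emph{usable} if it lies in a Hamilton cycle.

\begin{lem}\label{lem:usable}
Let $\eta>0$, and let $D$ be a hamiltonian digraph of large order $n$.
Suppose that a set of at least $m$ outgoing arcs is selected at each vertex.
Then at some vertex more than $m-n^{1/2+\eta}$ of the selected arcs are usable.
\end{lem}

\begin{proof}
Take one Hamilton cycle together with all selected arcs that are not usable.
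This digraph has exactly one Hamilton cycle, so it has a vertex of out-degree less than $n^{1/2+\eta}$ by Theorem~\ref{thm:second}.
\end{proof}

We also need a standard estimate.
Let $Z_1,Z_2,\dots$ be random variables with values in $[0,1]$, and let $z_i$ be the conditional expectation of $Z_i$ given the past.
Both $\exp\sum_{i\le t}(Z_i-2z_i)$ and $\exp\sum_{i\le t}(z_i/2-Z_i)$ are supermartingales.
So, with $a=4\ln n$ and with probability at least $1-2n^{-4}$,
\begin{equation}\label{eq:mart}
\frac12\sum_{i\le t}z_i-a\le\sum_{i\le t}Z_i\le2\sum_{i\le t}z_i+a\qquad\text{for all }t.
\end{equation}

Now let $D$ be as in Theorem~\ref{thm:factor}, and put
\[
\delta=\lceil\sqrt k\,n^{1/2+\eta}\rceil,\qquad R=\lceil\log_2n\rceil+1,\qquad\ell=\Big\lfloor\frac{\delta}{4R}\Big\rfloor,\qquad\mu=\Big\lfloor\frac{\ell}{8R}\Big\rfloor.
\]
Since $\delta<n$, we have $k\le\delta n^{-\eta}$.
For each vertex $y$, fix a set $N(y)$ of $\delta$ out-neighbours.

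Let $C_1,\dots,C_b$ be the cycles of the given $2$-factor, where $b\le k$, and choose a subpath $w_iu_iv_i$ of each $C_i$.
Add to $D$ the \emph{links} $u_iv_{i+1}$, with indices modulo $b$, if they are not already present.
The resulting digraph $D^*$ has a Hamilton cycle containing all links and all arcs $w_iu_i$.
Declare these $2b$ arcs \emph{forced}.

\medskip
\noindent\textbf{The process.}
At step $i$ we choose a vertex $y_i$, a \emph{list} $N_i\subseteq N(y_i)$ of size $\ell$, and a uniformly random $x_i\in N_i$, and we force the arc $y_ix_i$.
The forced arcs will always lie in a common Hamilton cycle of $D^*$.
The \emph{rank} of a vertex is $\lfloor m/\mu\rfloor$, where $m$ is the number of lists so far that contain it.
We stop as soon as some vertex has rank $R$, or some $N(y)$ contains more than $\delta/3$ of the vertices $x_i$.

Suppose that we have not stopped.
The forced arcs partition the vertices into paths, some of them trivial.
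Form the digraph whose vertices are these paths, with an arc from one path to another if $D^*$ has an arc from the end of the first to the start of the second.
It is hamiltonian.
For the last vertex $y$ of any path, at least $2\delta/3-2k-1\ge\delta/2$ members of $N(y)$ are first vertices of other paths.
In particular, this digraph has large order.
At least $2\ell$ of these members have the same rank, and we select the arcs to them.

By Lemma~\ref{lem:usable}, applied with $\eta/2$, some last vertex $y_i$ has at least $\ell$ usable selected arcs.
Let $N_i$ be the set of heads of $\ell$ of them, and let $p_i$ be their common rank before this step.
Each step uses a new head, so the process stops within $n$ steps.
Note that, for each $p$, a vertex lies in at most $\mu$ lists with $p_i=p$.

\begin{claim}\label{cl:switches}
For some outcome of the process there is a set of $t\ge1$ arcs $y_ix_i$ among which at least $10kt$ pairs form switches in $D$.
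\end{claim}

\begin{proof}
For $x\in N_j$, let $s_j(x)\le\mu$ be the number of $i<j$ with $p_i=p_j$, $x\in N_i$ and $x_i\in N(y_j)$.
Every $i$ counted by $s_j(x_j)$ gives a switch formed by $y_ix_i$ and $y_jx_j$.
Choose an outcome in which \eqref{eq:mart} holds for all of the following $O(n^2R)$ sequences, where brackets denote indicators:
\begin{itemize}
\item[(i)] $Z_i=[x_i\in N(y)]$, for each $y$;
\item[(ii)] $Z_i=[p_i=p,\ x\in N_i,\ x_i\in N(y)]$, for each $p$, $x$ and $y$;
\item[(iii)] $Z_i=[p_i=p]\,s_i(x_i)/\mu$, for each $p$.
\end{itemize}

In (i), $\sum z_i=\sum_i|N_i\cap N(y)|/\ell\le\delta R\mu/\ell\le\delta/8$.
So $N(y)$ contains at most $\delta/4+a<\delta/3$ of the $x_i$.
Hence the process stops because some vertex has rank $R$.

Let $n_p$ be the number of vertices whose final rank is at least $p$.
Since $n_R\ge1>n/2^R$, there is $p<R$ with $n_{p+1}\ge n_p/2$.
From now on, $i$ and $j$ range over the steps with $p_i=p_j=p$, and $t$ is their number.
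Each of the $n_{p+1}\ge1$ vertices of higher rank lies in exactly $\mu$ of these lists.
Therefore $\mu\le t\le n_p\mu/\ell$, and
\[
\sum_{i<j}|N_i\cap N_j|\ge n_{p+1}\binom\mu2\ge\frac{n_p\mu^2}5\ge\frac{t\ell\mu}5.
\]
By the Cauchy--Schwarz inequality, $\sum_{i<j}|N_i\cap N_j|^2\ge2\ell^2\mu^2/25$.

By (ii) and $N_j\subseteq N(y_j)$, we have
\[
s_j(x)\ge\frac1{2\ell}\sum_{i<j:\ x\in N_i}|N_i\cap N_j|-a\qquad(x\in N_j).
\]
Combining this with (iii), we obtain
\[
\sum_js_j(x_j)\ge\frac1{2\ell}\sum_j\sum_{x\in N_j}s_j(x)-a\mu
\ge\frac1{4\ell^2}\sum_{i<j}|N_i\cap N_j|^2-\frac{at}2-a\mu
\ge\frac{\mu^2}{50}-2at.
\]
Finally, $\mu^2\ge t\mu\ell/n$ and $\mu\ell/n=\Omega(kn^{2\eta}/R^3)$, so the right side is at least $10kt$.
\end{proof}

Let $H$ be a Hamilton cycle of $D^*$ containing all forced arcs.
Number the $t$ arcs of Claim~\ref{cl:switches} in their order along $H$.
The two numbers of a switch have fewer than $2t$ possible sums, so some $4k+1$ switches have the same sum.
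These switches are disjoint and nested.
Perform the second, fourth, \dots, $4k$th of them, from the inside outwards, obtaining directed $2$-factors $H=H_0,H_1,\dots,H_{2k}$ of $D^*$.
Each switch splits a cycle, so $H_j$ has $j+1$ cycles.
Each of these cycles contains both arcs of an unperformed switch and at least one more arc, so it has length at least $3$.

Let $F_j$ arise from $H_j$ by replacing every link $u_iv_{i+1}$ with $u_iv_i$.
Then $F_j$ is a directed $2$-factor of $D$.
Each of its cycles is a cycle of $H_j$ or contains a path $w_iu_iv_i$, and hence has length at least $3$.
The factor $F_0$ has at most $b\le k$ cycles, while $F_{2k}$ has at least $2k+1-b>k$.
Consecutive factors differ by one switch, so some $F_j$ has exactly $k$ cycles.
This completes the proof of Theorem~\ref{thm:factor}.\qed

\section{Related problems}

By Proposition~\ref{prop:sharp}, a hamiltonian digraph with minimum out-degree of order $\sqrt n$ may have just one Hamilton cycle.
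Slightly above this threshold the number is already factorial.

\begin{cor}
Let $\eta>0$, let $n$ be large, and let $t\ge0$ be an integer.
A hamiltonian digraph of order at most $n$ with minimum out-degree at least $n^{1/2+\eta}+t$ has at least $t!$ Hamilton cycles.
\end{cor}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial.
By Lemma~\ref{lem:usable}, some vertex has at least $t$ usable outgoing arcs.
Contracting any one of them, as in Section~\ref{sec:factor}, gives a hamiltonian digraph whose minimum out-degree is smaller by at most one.
So each of these arcs lies in at least $(t-1)!$ Hamilton cycles.
\end{proof}

Our results determine the exponent of the two thresholds, but not their exact order.
The factor $n^{\eta}$ comes from the parameters in Section~\ref{sec:trade}, which we have not tried to optimize.

\begin{pro}
Is there a constant $C$ such that every hamiltonian digraph of order $n$ with minimum out-degree at least $C\sqrt n$ has a second Hamilton cycle?
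For fixed $k\geq2$, does minimum out-degree $C_k\sqrt n$ force a directed $2$-factor with exactly $k$ cycles?
\end{pro}

We do not claim that the factor $\sqrt k$ in Theorem~\ref{thm:factor} is best possible.
Nor does Proposition~\ref{prop:sharp} apply to undirected graphs, for which Theorem~\ref{thm:factor} gives only an upper bound.

\end{document}
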